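\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Jac}{\operatorname{Jac}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Short Proofs for Siu's Matrix Multiplier Procedure}
\centerline{\bf and the Effective Kohn Algorithm}

\bigbreak
This note has three aims. (i) To derive Siu's procedure for generating a vector multiplier from a matrix multiplier [Siu2017, Theorems (5.2) and (6.2)] from the Leibniz rule and one integration by parts for a scalar multiplier. (ii) To give a short proof of the other main result of that paper, the termination of Kohn's algorithm with order of subellipticity $\geq 1/(3q^72^{q^2+3})$ for a special domain of multiplicity $q$ in ${\mathbb C}^3$. (iii) To extend the second proof to all dimensions, with a bound whose exponent is linear in $q$.

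\medbreak One observation shortens both proofs. When a product is differentiated, any term which still contains a multiplier as a factor can be discarded. In (i) this shows that Siu's vector is the gradient of a scalar multiplier modulo the rows of the matrix, so that no estimate involving the matrix is needed. In (ii) it lets us carry along the Jacobian factor which appears in fiberwise differentiation, instead of eliminating it.

\medbreak The proofs for (i) are in \S2 and in (3.1)--(3.2), and the proof for (ii) is in \S4. Neither depends on \S5. No result of [Siu2017] is used, and its paragraph numbers are quoted from the arXiv version.

\medbreak We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. The ring of holomorphic germs at $0\in{\mathbb C}^n$ is ${\mathcal O}$ and its maximal ideal is ${\mathfrak m}$. We put $\mult(h_1,\dots,h_s)=\dim_{\mathbb C}{\mathcal O}/(h_1,\dots,h_s)$. The vanishing order at $0$ is $\ord$, the Jacobian determinant with respect to $z_1,\dots,z_n$ is $\Jac$, and the adjugate of a matrix ${\mathbf a}$ is $\adj({\mathbf a})$.

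\vskip.3in\noindent{\sc Table of Contents}

\medbreak\noindent\S1. Background on Multipliers

\medbreak\noindent\S2. Matrix Procedure for General Systems

\medbreak\noindent\S3. Matrix Procedure and Kohn's Rules for Special Domains

\medbreak\noindent\S4. Effective Termination in Dimension Three

\medbreak\noindent\S5. Effective Termination in Every Dimension

\vskip.4in\noindent{\bf\S1.} {\sc Background on Multipliers}

\bigbreak\noindent(1.1) {\it Scalar, Vector and Matrix Multipliers.} We work near $0$ in ${\mathbb R}^m$ or in the half-space ${\mathbb R}^m\times(-\infty,0]$. The operator $\Lambda^s=(1-\Delta)^{s/2}$ and the differential operators in \S1 and \S2 act only in the variables of ${\mathbb R}^m$, so integration by parts produces no boundary terms.

\medbreak We are given a class of test objects $\varphi$, each with smooth compactly supported components $\varphi_1,\dots,\varphi_n$, and a quantity $Q(\varphi)\geq\sum_j\|\varphi_j\|^2$. Nothing else is assumed about $Q$, so the systems of [Siu2017, (5.1.1)] are included. Following Siu, we call an expression $\psi$ in $\varphi$ {\it estimable} if $\|\psi\|^2\leq CQ(\varphi)$ for all $\varphi$ supported in some fixed neighborhood of $0$. Smooth coefficients are always cut off outside a slightly larger neighborhood.

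\medbreak Let $0<\varepsilon\leq1$. A smooth germ $\alpha$ is a {\it scalar multiplier} of order $\geq\varepsilon$ if every $\Lambda^\varepsilon(\alpha\varphi_j)$ is estimable. A row $\vec a=(a_1,\dots,a_n)$ of smooth germs is a {\it vector multiplier} of order $\geq\varepsilon$ if $\Lambda^\varepsilon(\vec a\cdot\varphi)$ is estimable, where $\vec a\cdot\varphi=\sum_ja_j\varphi_j$. An $n\times n$ matrix is a {\it matrix multiplier} of order $\geq\varepsilon$ if its rows are vector multipliers of order $\geq\varepsilon$.

\medbreak We use the following standard facts about a smooth function $a$ and a first-order differential operator $X$. Multiplication by $a$ is bounded for each norm $\|\Lambda^s\cdot\|$, and
$$
[\Lambda^\varepsilon,a]\quad\hbox{and}\quad\Lambda^{-\varepsilon}X\Lambda^\varepsilon-X\quad\hbox{are bounded on }L^2.\leqno{(1.1.1)}
$$
Thus the scalar multipliers of order $\geq\varepsilon$ form an ideal. The vector multipliers of order $\geq\varepsilon$ form a module, which contains the product of any such scalar multiplier with any smooth row. Since $(\det{\mathbf a})\varphi=\adj({\mathbf a}){\mathbf a}\varphi$, the determinant of a matrix multiplier is a scalar multiplier of the same order.

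\bigbreak\noindent(1.2) {\it Earlier Work.} Multipliers, and the rules for their gradients, determinants and roots, are due to Kohn [Kohn1979]. Siu proves his procedure by carrying a whole matrix through Kohn's integration by parts. Only the scalar case is needed here, and its proof in (2.2) is essentially Kohn's.

\medbreak Effective termination for special domains in ${\mathbb C}^3$ was first proved in [Siu2010]. Explicit constants were worked out in [Siu2017, \S3] and [Foo2017]. We keep Siu's central idea, which is to differentiate a monic polynomial along the fibers of a combination $f$ of the defining functions. Each differentiation produces a Jacobian factor. In [Siu2017] this factor is traded for a power of $f$ by means of Skoda's theorem on ideal generation. In the streamlined argument of [Siu2023, (5.3)] it is eliminated by a further projection. The identity (4.4.1) below makes the elimination unnecessary. A different proof, in [Kim-Zaitsev2018], analyzes vanishing orders of jets along curves and gives a bound in terms of the type. The postponement of all roots to the last step, which is a feature of \S4, already occurs there.

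\medbreak Special domains of arbitrary dimension are treated in [Kim-Zaitsev2021] and [Siu2023]. The products of derivatives in (5.2) come from [Siu2023, (5.3)] and from the triangular systems of [Catlin-D'Angelo2010]. Kim and Zaitsev bound multiplicities of Jacobians by comparing volumes on a resolution of singularities. We also use volume, but we apply it to the norm of the Jacobian, where it becomes the familiar fact that integrability of a negative power bounds the vanishing order.

\bigbreak\noindent{\bf\S2.} {\sc Matrix Procedure for General Systems}

\bigbreak The following is [Siu2017, Theorem (5.2)], with the order $\frac12\min(\varepsilon_1,\varepsilon_2)$ improved to $\min(\varepsilon_1,\frac{\varepsilon_2}2)$.

\bigbreak\noindent(2.1) {\it Theorem.} Let $X_1,\dots,X_n$ be smooth complex first-order differential operators and let $\Gamma_{pk}$ be smooth functions. Assume that all $X_p^*\varphi_j$ are estimable and that
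$$T\varphi:=\sum_{p,k}\Gamma_{pk}X_p\varphi_k$$
is estimable. Let ${\mathbf a}=(a_{\ell j})$ be a matrix multiplier of order $\geq\varepsilon_1$ and let $\alpha$ be a scalar multiplier of order $\geq\varepsilon_2$, where $0<\varepsilon_1,\varepsilon_2\leq1$. Let $(A_{k\ell})$ be a smooth matrix with $\sum_\ell A_{k\ell}a_{\ell j}=\alpha\delta_{kj}$. Then
$$
b_j=\sum_{p,k,\ell}\Gamma_{pk}A_{k\ell}\,X_pa_{\ell j}
$$
defines a vector multiplier $\vec b$ of order $\geq\min(\varepsilon_1,\frac{\varepsilon_2}2)$. Moreover, the following hold.

\medbreak\noindent(i) If $\Gamma_{pk}=\delta_{pk}$, then $c_j=\sum_{p,\ell}\adj({\mathbf a})_{p\ell}X_pa_{\ell j}$ defines a vector multiplier $\vec c$ of order $\geq\frac{\varepsilon_1}2$.

\medbreak\noindent(ii) $d_j=\sum_p\Gamma_{pj}X_p\alpha$ defines a vector multiplier $\vec d$ of order $\geq\frac{\varepsilon_2}2$.

\bigbreak\noindent(2.2) {\it Proof of Theorem (2.1).} Removing the terms of order zero from the $X_p$ preserves the hypotheses and changes $\vec b$ and $\vec d$ by $\alpha$ times a smooth row. So we may assume that the $X_p$ are vector fields.

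\medbreak Apply $\Gamma_{pk}X_p$ to the equation $\sum_\ell A_{k\ell}a_{\ell j}=\alpha\delta_{kj}$ and sum over $p$ and $k$. With $\vec a_\ell$ denoting the rows of ${\mathbf a}$, the result is
$$
\vec b=\vec d-\sum_\ell\Big(\sum_{p,k}\Gamma_{pk}X_pA_{k\ell}\Big)\vec a_\ell.\leqno{(2.2.1)}
$$
Hence the assertion about $\vec b$ follows from (ii). Statement (i) is the case $A=\adj({\mathbf a})$, $\alpha=\det{\mathbf a}$, $\varepsilon_2=\varepsilon_1$.

\medbreak To prove (ii), put $\varepsilon=\varepsilon_2$, $T_k=\sum_p\Gamma_{pk}X_p$ and $\psi=\vec d\cdot\varphi=T(\alpha\varphi)-\alpha T\varphi$. Pairing $\psi$ with $\Lambda^\varepsilon\psi$ gives
$$
\|\Lambda^{\varepsilon/2}\psi\|^2=\sum_k\big(\Lambda^\varepsilon(\alpha\varphi_k),\,\Lambda^{-\varepsilon}T_k^*\Lambda^\varepsilon\psi\big)-\big(T\varphi,\,\bar\alpha\Lambda^\varepsilon\psi\big).
$$
The left entries of these inner products are estimable by hypothesis. For the right entries we use (1.1.1), ignoring errors of norm $O(\|\varphi\|)$. The first is then $T_k^*\psi$, a smooth combination of the $X_p^*\varphi_j$ and the $\varphi_j$. The second has the same absolute value as $\alpha\Lambda^\varepsilon\psi$, which is $\sum_jd_j\Lambda^\varepsilon(\alpha\varphi_j)$. Both are therefore estimable, and the Cauchy--Schwarz inequality gives $\|\Lambda^{\varepsilon/2}\psi\|^2\leq CQ(\varphi)$. Q.E.D.

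\bigbreak\noindent(2.3) {\it Remark.} In [Siu2017] case (i) is printed without mention of $\Gamma$. It is obtained there by the same substitution as here, so $\Gamma_{pk}=\delta_{pk}$ is implicit. The condition cannot simply be dropped. On ${\mathbb R}^2$ take $n=2$, $\Gamma=0$, $X_1^*=X_2^*=\partial_x-ix\partial_t$ and
$$Q(\varphi)=\|\varphi\|^2+\|X_1^*\varphi_1\|^2+\|x^2\nabla\varphi_1\|^2+\|\nabla\varphi_2\|^2.$$
Since $\|\Lambda^{1/2}(x\varphi_1)\|^2=(\Lambda(x^2\varphi_1),\varphi_1)+O(\|\varphi\|^2)$, the matrix ${\rm diag}(x,1)$ is a multiplier, and it gives $\vec c=(-1,0)$. But for $\varphi=(\tau^{1/4}\chi e^{i\tau t-\tau x^2/2},0)$, with $\chi$ a cut-off function at $0$, the quantity $Q(\varphi)$ stays bounded as $\tau\to+\infty$ while $\|\Lambda^\varepsilon\varphi_1\|\to\infty$ for every $\varepsilon>0$.

\bigbreak\noindent{\bf\S3.} {\sc Matrix Procedure and Kohn's Rules for Special Domains}

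\bigbreak\noindent(3.1) {\it Verification of the Hypotheses.} A {\it special domain} $\Omega\subset{\mathbb C}^{n+1}$ is given near its boundary point $0$ by
$$
r={\rm Re}\,w+\rho(z)<0,\qquad\rho=\sum_{i=1}^N|F_i(z_1,\dots,z_n)|^2,
$$
with $F_i$ holomorphic. The test objects are the forms $\varphi=\sum_j\varphi_jd\bar z_j+\varphi_0d\bar w$ which are smooth on $\bar\Omega$, supported near $0$, and in the domain of $\bar\partial^*$. We set $Q(\varphi)=\|\bar\partial\varphi\|^2+\|\bar\partial^*\varphi\|^2+\|\varphi\|^2$ and identify the form $\sum_ja_jdz_j$ with the row $(a_j)$. Write $\partial_j=\partial/\partial z_j$ and $\rho_j=\partial_j\rho$.

\medbreak The basic identity of Morrey and Kohn [Chen-Shaw2001, \S4.3] shows that all first-order $(0,1)$-derivatives of $\varphi_0,\dots,\varphi_n$ are estimable and that the boundary integral of the Levi form is bounded:
$$
\sum_i\int_{\partial\Omega}|dF_i\cdot\varphi|^2\leq CQ(\varphi).\leqno{(3.1.1)}
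$$
The boundary condition says that $\sigma=\varphi_0+2\sum_j\rho_j\varphi_j$ vanishes on $\partial\Omega$. Integration by parts then gives $\|\partial_w\sigma\|=\|\partial_{\bar w}\sigma\|$, and likewise for each $z_j$. So all first derivatives of $\sigma$ are estimable. In particular, a scalar multiplier for $\varphi_1,\dots,\varphi_n$ also controls $\varphi_0$ and is a multiplier in Kohn's sense.

\medbreak The coordinates $(z,t,r)$, with $t={\rm Im}\,w$, preserve volume and make $\Omega$ a half-space near $0$. The vector fields $X_j=\partial_j-2\rho_j\partial_w$ annihilate $r$. Their adjoints $X_j^*=-\bar X_j$ are of type $(0,1)$, so each $X_p^*\varphi_j$ is estimable. So is
$$
\sum_jX_j\varphi_j=-\bar\partial^*\varphi-\partial_w\sigma.
$$
Thus Theorem (2.1) applies with $\Gamma_{pk}=\delta_{pk}$. On functions of $z$ alone $X_j$ is $\partial_j$. Case (i) and the identity (2.2.1) therefore prove the following form of [Siu2017, Theorem (6.2)].

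\bigbreak\noindent(3.2) {\it Theorem.} For a special domain, let ${\mathbf a}=(a_{\ell j})$ be a matrix multiplier of order $\geq\eta$, where $0<\eta\leq1$, with entries in ${\mathcal O}$ and rows $\vec a_\ell=\sum_ja_{\ell j}dz_j$. Then
$$
\sum_{j,p,\ell}\adj({\mathbf a})_{p\ell}(\partial_pa_{\ell j})\,dz_j=\partial(\det{\mathbf a})-\sum_{p,\ell}\big(\partial_p\adj({\mathbf a})_{p\ell}\big)\,\vec a_\ell,\leqno{(3.2.1)}
$$
and this form is a vector multiplier of order $\geq\frac\eta2$.

\bigbreak\noindent(3.3) {\it Comparison with Kohn's Procedures.} By (3.2.1), Siu's form lies in the module generated by $\partial(\det{\mathbf a})$ and the rows of ${\mathbf a}$. In every dimension it is therefore already supplied by Kohn's procedures. This agrees with [Siu2017, (6.4)] for $n=2$ but contradicts the conclusion of [Siu2017, (6.5)] for $n=3$. The formula given there for the difference of the two multipliers is in error. For the identity matrix with the entry $a_{23}$ changed to $z_3$, Siu's form and $\partial(\det{\mathbf a})$ both vanish, whereas that formula gives a nonzero multiple of $z_3\varphi_3$.

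\bigbreak\noindent(3.4) {\it Initial Multipliers.} For \S4 and \S5 we need the known fact that $dF_i$ is a vector multiplier of order $\geq\frac12$. We include a proof. Put $v=dF_i\cdot\varphi$ and use the coordinates $(z,t,r)$, in which $2\partial_{\bar w}=\partial_r+i\partial_t$ and $\bar X_j=\partial_{\bar z_j}-i\bar\rho_j\partial_t$. Both operators send $v$ to estimable expressions. The Fourier transform $\hat v$ of $v$ in $t$ satisfies
$$
2\tau\int_{-\infty}^0|\hat v|^2dr=|\hat v|^2\big|_{r=0}-2\,{\rm Re}\int_{-\infty}^0(\partial_r\hat v-\tau\hat v)\,\overline{\hat v}\,dr.
$$
Take absolute values, integrate in $(z,\tau)$, and use (3.1.1). This shows that $|\partial_t|^{1/2}v$ is estimable, and hence so is $\Lambda^{-1/2}\partial_tv$. By the formula for $\bar X_j$, so is each $\Lambda^{-1/2}\partial_{\bar z_j}v$. Since $\Lambda^2=1-\partial_t^2-4\sum_j\partial_{z_j}\partial_{\bar z_j}$, it follows that $\Lambda^{1/2}v$ is estimable.

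\bigbreak\noindent(3.5) {\it Kohn's Rules.} From now on $F_1,\dots,F_N\in{\mathfrak m}$. A {\it multiplier} means a scalar multiplier in ${\mathcal O}$, and a {\it pre-multiplier} means a ${\mathbb C}$-linear combination of the $F_i$. Kohn's algorithm consists of the following two rules, in which $0<\varepsilon\leq\frac12$.

\medbreak\noindent(J) The Jacobian determinant of $n$ pre-multipliers is a multiplier of order $\geq\frac12$. If some of them are replaced by multipliers of order $\geq\varepsilon$, it is a multiplier of order $\geq\frac\varepsilon2$.

\medbreak\noindent(R) If $h^s$ lies in an ideal generated by multipliers of order $\geq\varepsilon$, then $h$ is a multiplier of order $\geq\frac\varepsilon s$.

\medbreak Rule (J) follows from (3.4), (2.1)(ii) and the last sentence of (1.1). Rule (R) is [Kohn1979, Lemma 4.34]. To say that $1$ is a multiplier of order $\geq\varepsilon$ is to say that the subelliptic estimate of order $\varepsilon$ holds at $0$.

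\bigbreak\noindent(3.6) {\it Facts on Multiplicities.} We use four textbook facts of local analytic geometry, for which [deJong-Pfister2000] is a general reference.

\medbreak\noindent(a) An ideal of multiplicity $\leq s$ contains ${\mathfrak m}^s$.

\medbreak\noindent(b) Let $I$ be an ideal and let $f=(f_1,\dots,f_k)$ satisfy $0<\mu=\mult(f,I)<\infty$. By the preparation theorem, ${\mathcal O}/I$ is generated by $\mu$ elements over the convergent power series in $f$. By the Cayley--Hamilton theorem, for each $x\in{\mathcal O}$ there is a monic polynomial $P(y,\cdot)$ of degree $\mu$, with coefficients holomorphic in $y$, such that $P(f,x)\in I$. We write $P^{(j)}$ for its $j$-th derivative in the last variable.

\medbreak\noindent(c) A system $\Phi=(\Phi_1,\dots,\Phi_n)$ with $0<\mu=\mult(\Phi)<\infty$ defines a $\mu$-sheeted branched covering $U\to B$ between arbitrarily small neighborhoods of $0$. For $h\in{\mathcal O}$ the {\it norm} $\prod_{\Phi(z)=y}h(z)$, with points repeated according to multiplicity, is holomorphic in $y$. Its order along the $k$-th axis is the multiplicity of the system obtained from $\Phi$ by replacing $\Phi_k$ with $h$. (The norm is the determinant of multiplication by $h$ on the free ${\mathbb C}\{y\}$-module ${\mathcal O}$, and over ${\mathbb C}\{y_k\}$ the order of a determinant is the dimension of the cokernel.)

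\medbreak\noindent(d) Let $n=2$ and $0\neq g\in{\mathfrak m}$. Let $\gamma$ run over primitive parametrizations of the branches of $\{g=0\}$, repeated according to their multiplicities in $g$. Then $\ord g=\sum_\gamma\ord\gamma$ and $\mult(g,h)=\sum_\gamma\ord(h\circ\gamma)$.

\bigbreak\noindent{\bf\S4.} {\sc Effective Termination in Dimension Three}

\bigbreak\noindent(4.1) {\it Theorem.} Let $n=2$ and $\mult(F_1,\dots,F_N)\leq q$. If two pre-multipliers have multiplicity $\lambda<\infty$, then the rules (J) and (R) produce $1$ as a multiplier of order at least
$$
\frac1{(2\lambda-1)^2\,4^{\lambda+1}}.
$$
The two pre-multipliers can be chosen so that this number is $\geq1/(3q^72^{q^2+3})$.

\bigbreak\noindent(4.2) {\it Step One. The First Multiplier.} Let $\Phi=(f,\tilde f):U\to B$ be the covering defined by the two pre-multipliers. Then $g=\Jac(f,\tilde f)$ is a multiplier of order $\geq\frac12$. Let $R$ be its norm. The inequality of arithmetic and geometric means and the change of variables formula give
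$$
\lambda\int_B|R|^{-2/\lambda}\leq\int_{y\in B}\ \sum_{\Phi(z)=y}|g(z)|^{-2}={\rm vol}(U)<\infty.
$$
Since $|y|^{-4}$ is not integrable near $0\in{\mathbb C}^2$, the order $\mu$ of $R$ is less than $2\lambda$. After a linear change of $(f,\tilde f)$, this is the order of $R$ along the second axis. By (3.6)(c),
$$\mult(f,g)=\mu\leq2\lambda-1.$$
If $\mu=0$, then $g$ is a unit and we are done. Assume $\mu\geq1$.

\bigbreak\noindent(4.3) {\it Step Two. Choice of a Coordinate.} On each branch $\gamma$ of $\{g=0\}$ we have $\ord(f\circ\gamma)'<\ord(f\circ\gamma)<\infty$. By the chain rule, one of $\partial_1f,\partial_2f$ has smaller order along $\gamma$ than $f$. For a generic linear function $x$, the combination $u=\Jac(f,x)$ of these two derivatives has this property on all branches. By (3.6)(d),
$$\mult(g,u)<\mu.$$

\bigbreak\noindent(4.4) {\it Step Three. Differentiation.} By (3.6)(b) there is a monic $P$ of degree $\mu$ such that $g$ divides $P(f,x)$. The derivation $D=\Jac(f,\cdot)$ satisfies $Df=0$ and $Dx=u$. Hence the germs $h_k=u^{2k}P^{(k)}(f,x)$ satisfy
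$$
h_{k+1}=u\,Dh_k-2k\,(Du)\,h_k.\leqno{(4.4.1)}
$$
Since $h_0$ is a multiple of $g$, rule (J) and induction show that $h_k$ is a multiplier of order $\geq2^{-k-1}$. The last of these germs is $h_\mu=\mu!\,u^{2\mu}$, and
$$\mult(g,h_\mu)=2\mu\mult(g,u)<2\mu^2.$$
By (3.6)(a) and (R), the coordinates $z_1,z_2$ are multipliers of order $\geq2^{-\mu-2}\mu^{-2}$. So $1=\Jac(z_1,z_2)$ is a multiplier of order $\geq2^{-\mu-3}\mu^{-2}$. As $\mu\leq2\lambda-1$, this proves the first assertion.

\bigbreak\noindent(4.5) {\it The Bound in Terms of $q$.} Let $F_1$ have the least order $\nu$ among the $F_i$. All $F_i$ lie in ${\mathfrak m}^\nu$, so $\nu(\nu+1)/2\leq q$. By (3.6)(a), along each branch $\gamma$ of $\{F_1=0\}$ some $F_i$, and hence a generic pre-multiplier, has order $\leq q\ord\gamma$. By (3.6)(d) we can therefore take $\lambda\leq\nu q$.

\medbreak Unless $(\nu,q)$ is $(1,1)$ or $(2,3)$, we have $2\nu\leq q$. Then $2\lambda\leq q^2$ and
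$$(2\lambda-1)^24^{\lambda+1}\leq q^42^{q^2+2}\leq3q^72^{q^2+3}.$$
In the two remaining cases $\lambda\leq1$ and $\lambda\leq6$ respectively, and the required inequalities are $16\leq48$ and $11^2\cdot4^7\leq3^8\cdot2^{12}$. Q.E.D.

\bigbreak\noindent(4.6) {\it Remark.} Two classical theorems improve on (4.5). In any dimension, $n$ generic linear combinations of generators of an ${\mathfrak m}$-primary ideal $I\subset{\mathcal O}$ generate a reduction of $I$, so their multiplicity is the Hilbert--Samuel multiplicity $e(I)$ [Northcott-Rees1954]. Also $e(I)\leq n!\dim_{\mathbb C}{\mathcal O}/I$ [Lech1960]. For $n=2$ we may thus take $\lambda\leq2q$, and the order in Theorem (4.1) is then at least $1/(q^22^{4q+6})$.

\bigbreak\noindent{\bf\S5.} {\sc Effective Termination in Every Dimension}

\bigbreak The order obtained in [Kim-Zaitsev2021] is $\frac14(2n+2)^{-E}$ with $E=2(nq)^{(3n)^{n+1}}$. The method of \S4 gives an exponent which is linear in $q$.

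\bigbreak\noindent(5.1) {\it Theorem.} If $\mult(F_1,\dots,F_N)\leq q$, then the rules (J) and (R) produce $1$ as a multiplier of order at least $\frac12(4n+2)^{-3n(n!)^2q}$.

\medbreak We exchange pre-multipliers for multipliers one at a time. In (5.2) and (5.3), let $f=(f_1,\dots,f_k)$ consist of pre-multipliers, let $g=(g_{k+1},\dots,g_n)$ consist of multipliers of order $\geq\varepsilon$ with $\varepsilon\leq\frac12$, and assume that $0<\mu=\mult(f,g)<\infty$.

\bigbreak\noindent(5.2) {\it Differentiation.} Let $0\leq k\leq n$. We claim that every $k\times k$ minor $u$ of the Jacobian matrix of $f$ is a multiplier of order $\geq\varepsilon(4n+2)^{-(n-k)\mu}$. For $k=0$ the minor is $u=1$.

\medbreak For $k=n$ this is (J). Let $k<n$, and number the variables so that $u$ is the minor for $z_1,\dots,z_k$. For each $j>k$, choose by (3.6)(b) a monic $P_j$ of degree $\mu$ with $P_j(f,z_j)\in(g)$. For $s=(s_{k+1},\dots,s_n)$ with $0\leq s_j\leq\mu$ put
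$$
H_s=u\prod_{j>k}P_j^{(s_j)}(f,z_j).
$$
We show by induction on $|s|=\sum_js_j$ that $H_s$ is a multiplier of order $\geq\varepsilon(4n+2)^{-|s|}$. The case $s=(\mu,\dots,\mu)$ is the claim.

\medbreak If some $s_j=0$, then $H_s\in(g)$. Otherwise write $H_s=c_jP_j^{(s_j)}$, where $c_j$ is the product of the other factors and the arguments $(f,z_j)$ are understood. The induction hypothesis applies to each $G_j=c_jP_j^{(s_j-1)}$, and
$$
c_j\,dG_j-G_j\,dc_j=c_j^2\,dP_j^{(s_j-1)}\equiv c_jH_s\,dz_j\pmod{df_1,\dots,df_k}.
$$
Taking the exterior product of these forms with $df_1\wedge\dots\wedge df_k$, we find that $u\prod_{j>k}(c_jH_s)$ lies in the ideal generated by $\Jac(f,G_{k+1},\dots,G_n)$ and the $G_j$. This germ divides $H_s^{2n+1}$. Rules (J) and (R) now complete the induction, with a loss of the factor $2(2n+1)$.

\bigbreak\noindent(5.3) {\it Multiplicity.} Let $1\leq k\leq n$. We claim that, after a linear change of $f_1,\dots,f_k$, some ${\mathbb C}$-linear combination $g_k$ of these minors satisfies
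$$
\mult(f_1,\dots,f_{k-1},g_k,\dots,g_n)<k\mu.
$$

Let $M(z)$ be the vector of all the minors. Represent $\Phi=(f,g)$ by a covering on a neighborhood $U$ of $0$ near whose closure $\Phi$ is holomorphic. For small $y\in{\mathbb C}^k$ let $z^1,\dots,z^\mu$ be the points of $\Phi^{-1}(y,0)$, repeated according to multiplicity. The $k$-dimensional analytic set $V=\{g=0\}\cap U$ has finite volume [Lelong1957]. At its regular points the real Jacobian of $f|_V$ is at most $|M|^2$, by the Cauchy--Binet formula. Change of variables thus bounds the integral of $\sum_i|M(z^i)|^{-2}$ over $y$ by $\mu\,{\rm vol}(V)$. As in (4.2), it follows that $\prod_i|M(z^i)|^{-2/\mu}$ is integrable near $y=0$.

\medbreak For a constant vector $c$, the norm $R_c(y)=\prod_ic\cdot M(z^i)$ is a homogeneous polynomial in $c$ with coefficients holomorphic in $y$. A product of $\mu$ linear forms of unit length is never identically zero, so compactness gives a constant $\delta>0$, independent of $y$, with
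$$
\max_{|c|=1}|R_c(y)|\geq\delta\prod_i|M(z^i)|.
$$
If every $R_c$ had order $\geq k\mu$, so would all the coefficients, and the left side would be $O(|y|^{k\mu})$. Then $|y|^{-2k}$ would be integrable near $0\in{\mathbb C}^k$, which is false. So $\ord R_c<k\mu$ for some $c$. Put $g_k=c\cdot M$, and change $f$ linearly so that $\ord R_c$ is attained along the $k$-th axis. The claim follows from (3.6)(c).

\bigbreak\noindent(5.4) {\it Proof of Theorem (5.1).} By (4.6) there are $n$ pre-multipliers of multiplicity $\mu_n\leq n!\,q$. Starting with $k=n$ and $\varepsilon=\frac12$, apply (5.2) and (5.3) for $k=n,\dots,1$, and then (5.2) for $k=0$. The last step produces $1$. If some $g_k$ is already a unit, we stop there. By (5.3), the multiplicity at stage $k$ is $\mu_k\leq\mu_n\,n!/k!$. By (5.2), the total exponent of $4n+2$ lost in the order is at most
$$
\sum_{k=0}^n(n-k)\frac{n!}{k!}\,\mu_n\leq3n(n!)^2q.
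$$
Q.E.D.

\bigbreak\noindent{\sc References}

\medbreak\noindent[Catlin-D'Angelo2010] David W. Catlin and John P. D'Angelo, Subelliptic estimates. In: {\it Complex Analysis}, Trends in Mathematics, Birkh\"auser, Basel, 2010, 75--94. (arXiv:0906.0009)

\medbreak\noindent[Chen-Shaw2001] So-Chin Chen and Mei-Chi Shaw, {\it Partial Differential Equations in Several Complex Variables}. AMS/IP Studies in Advanced Mathematics \textbf{19}, 2001.

\medbreak\noindent[deJong-Pfister2000] Theo de Jong and Gerhard Pfister, {\it Local Analytic Geometry}. Vieweg, Braunschweig, 2000.

\medbreak\noindent[Foo2017] Wei Guo Foo, Explicit calculation of Siu's effective termination in Kohn's algorithm for special domains in ${\mathbb C}^3$. arXiv:1703.07609.

\medbreak\noindent[Kim-Zaitsev2018] Sung-Yeon Kim and Dmitri Zaitsev, Jet vanishing orders and effectivity of Kohn's algorithm in dimension 3. {\it Asian J. Math.} \textbf{22} (2018). (arXiv:1702.06908)

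\medbreak\noindent[Kim-Zaitsev2021] Sung-Yeon Kim and Dmitri Zaitsev, Triangular resolutions and effectiveness for holomorphic subelliptic multipliers. {\it Adv. Math.} \textbf{387} (2021). (arXiv:2003.06482)

\medbreak\noindent[Kohn1979] Joseph J. Kohn, Subellipticity of the $\bar\partial$-Neumann problem on pseudo-convex domains: sufficient conditions. {\it Acta Math.} \textbf{142} (1979), 79--122.

\medbreak\noindent[Lech1960] Christer Lech, Note on multiplicities of ideals. {\it Ark. Mat.} \textbf{4} (1960), 63--86.

\medbreak\noindent[Lelong1957] Pierre Lelong, Int\'egration sur un ensemble analytique complexe. {\it Bull. Soc. Math. France} \textbf{85} (1957), 239--262.

\medbreak\noindent[Northcott-Rees1954] D. G. Northcott and D. Rees, Reductions of ideals in local rings. {\it Proc. Cambridge Philos. Soc.} \textbf{50} (1954), 145--158.

\medbreak\noindent[Siu2010] Yum-Tong Siu, Effective termination of Kohn's algorithm for subelliptic multipliers. {\it Pure Appl. Math. Q.} \textbf{6} (2010), 1169--1241. (arXiv:0706.4113)

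\medbreak\noindent[Siu2017] Yum-Tong Siu, New procedure to generate multipliers in complex Neumann problem and effective Kohn algorithm. {\it Sci. China Math.} \textbf{60} (2017), 1101--1128. (arXiv:1703.06257)

\medbreak\noindent[Siu2023] Yum-Tong Siu, Effective Kohn algorithm for special domain defined by functions depending on all variables. arXiv:2306.16494.

\end{document}
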